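\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf A viscous Hamilton-Jacobi equation with strong gradient absorption: the rate and the shape of extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite time extinction is described for the viscous Hamilton-Jacobi equation
$$
\partial_tu=\Delta u-|\nabla u|^q, \quad (x,t)\in\real^N\times(0,\infty),
$$
for every $q\in(0,1)$ and $N\geq1$. Among the self-similar solutions
$$
u(x,t)=(T-t)^{\alpha}f\left(|x|(T-t)^{-1/2}\right), \quad \alpha=\frac{2-q}{2(1-q)},
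$$
exactly one has a nontrivial, non-increasing and compactly supported profile. It attracts every radially non-increasing solution whose initial condition is $O(|x|^{-\beta})$ for some $\beta>q/(1-q)$, and this range of $\beta$ is optimal. The convergence persists under small perturbations of compactly supported data, with no symmetry required: the support becomes round and shrinks to a point like $\sqrt{T-t}$. The upper bound $\|u(t)\|_\infty\leq C(T-t)^{\alpha}$ holds for all non-negative solutions vanishing at time $T$.
\end{abstract}

\section{Introduction}

The subject of this paper is the way in which non-negative solutions to
\begin{equation}\label{eq1}
\partial_tu=\Delta u-|\nabla u|^q, \quad (x,t)\in\real^N\times(0,\infty),
\end{equation}
disappear, when
\begin{equation}\label{range}
0<q<1, \quad N\geq1.
\end{equation}
Initial conditions $u_0$ are always non-negative, bounded, Lipschitz continuous and not identically zero. We use the notation
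\begin{equation}\label{exps}
k=\frac{1}{1-q}, \quad \gamma=k-1=\frac{q}{1-q}, \quad \omega=k+1=\frac{2-q}{1-q}, \quad \alpha=\frac{\omega}{2}.
\end{equation}

The two terms in the right-hand side of Eq. \eqref{eq1} act against each other. The Laplacian tends to make solutions positive everywhere, while the gradient term erodes them, and the smaller $q$ is, the more it affects small slopes. This leads to three regimes.

$\bullet$ For $q>1$, the large time behavior of rapidly decaying solutions is known. It is given by the heat kernel if $q>(N+2)/(N+1)$ and by a very singular solution if $1<q<(N+2)/(N+1)$, see \cite{BKL04}. A logarithmic correction appears at the critical exponent \cite{GL07}.

$\bullet$ For $q=1$, optimal decay estimates are obtained in \cite{BRV97}.

$\bullet$ For $0<q<1$, rapidly decaying solutions vanish identically after a finite time \cite{BLS02, BLSS02, Gi05}. The first such time is the \emph{extinction time} $T$.

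\medskip

In the last regime, the most precise description we know is due to Iagar, Lauren\c{c}ot and Stinner \cite{ILS17}, who single out the rate and the shape of extinction as missing from the theory. They prove that supports become bounded instantaneously, and give upper and lower bounds for $\|u(t)\|_\infty$ which do not match. For radially non-increasing, compactly supported data satisfying a flatness condition and a lower bound on the gradient, they show that the radius of the support lies between multiples of $(T-t)^{1/(2-q)}$ and $(T-t)^{(1-q)/(4-2q)}$. The exact rates and the existence of a limit profile were left open.

More is known for related models. We refer to \cite{HV92, FV01, FGV02} for zero order absorption in dimension one, and to \cite{IL17} for the singular $p$-Laplacian with the absorption $|\nabla u|^{p-1}$, $p<2$, whose solutions stay positive up to extinction.

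\medskip

\noindent\textbf{Main results.} Eq. \eqref{eq1} is invariant under the scaling $u\mapsto\lambda^{-\alpha}u(\sqrt{\lambda}x,\lambda t)$. We therefore consider solutions of the form
\begin{equation}\label{SSS}
u(x,t)=(T-t)^{\alpha}f(\xi), \quad \xi=|x|(T-t)^{-1/2},
\end{equation}
whose profiles solve
\begin{equation}\label{ODE}
f''+\frac{N-1}{\xi}f'+\alpha f-\frac{\xi}{2}f'-|f'|^q=0.
\end{equation}
Let $f(\cdot;a)$ be the solution with $f(0)=a>0$ and $f'(0)=0$. Our first theorem classifies these profiles.

\begin{theorem}\label{th.SSS}
Let $q$ and $N$ be as in \eqref{range}. There is $a_*\in(0,\infty)$ with the following properties.

(a) If $a<a_*$, then $f(\cdot;a)$ is positive and decreasing on $(0,\infty)$, and
\begin{equation}\label{tail}
\lim_{\xi\to\infty}\xi^{\gamma}f(\xi;a)=c_*:=(\gamma^q/k)^k.
\end{equation}

(b) The profile $f_*=f(\cdot;a_*)$ decreases to zero at a point $\xi_*\in(0,\infty)$, and
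\begin{equation}\label{interf}
f_*(\xi)\sim c_0(\xi_*-\xi)^{\omega} \quad {\rm as} \ \xi\nearrow\xi_*, \qquad c_0:=k^{-k}/\omega.
\end{equation}

(c) If $a>a_*$, then $f(\cdot;a)$ reaches zero with negative slope.

In particular $f_*$, extended by zero, is the only nontrivial, non-increasing and compactly supported solution to \eqref{ODE} with $f'(0)=0$.
\end{theorem}

The corresponding classical solution to Eq. \eqref{eq1} is denoted by
\begin{equation}\label{defU}
U(x,t)=(-t)^{\alpha}f_*\left(|x|/\sqrt{-t}\right), \quad t<0.
\end{equation}
Its rate of extinction bounds that of all the other solutions.

\begin{theorem}\label{th.rate}
Let $q$ and $N$ be as in \eqref{range}, and let $u$ be a solution to Eq. \eqref{eq1} with finite extinction time $T$. Then there is $C>0$ such that $\|u(t)\|_\infty\leq C(T-t)^{\alpha}$ for $t\in[0,T)$.
\end{theorem}

We say that $u$ \emph{vanishes at the round point} $x_0$ if $T<\infty$ and
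\begin{equation}\label{round}
\lim_{t\to T}\frac{\|u(t)-U(\cdot-x_0,t-T)\|_\infty}{(T-t)^{\alpha}}=0, \qquad
\lim_{t\to T}\frac{\sup\{|x-x_0|: u(x,t)>0\}}{\sqrt{T-t}}=\xi_*.
\end{equation}
In this case $\|u(t)\|_\infty\sim a_*(T-t)^{\alpha}$, with a constant independent of $u_0$. The next theorem determines the rate and the shape of extinction in the radial class of \cite{ILS17}, without the two additional conditions imposed there.

\begin{theorem}\label{th.conv}
Let $q$ and $N$ be as in \eqref{range}. Assume that $u_0$ is radially symmetric, non-increasing in $|x|$, and satisfies $u_0(x)\leq C(1+|x|)^{-\beta}$ for some $\beta>\gamma$. Then $u$ vanishes at the round point $x_0=0$.
\end{theorem}

The statement is false for $\beta=\gamma$, as the profiles in Theorem \ref{th.SSS}(a) show. Our last result removes the symmetry: vanishing at a round point is an open condition, and the convergence has an algebraic rate.

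\begin{theorem}\label{th.stab}
Let $q$ and $N$ be as in \eqref{range}. There is $\mu=\mu(N,q)>0$ with the following property. Assume that $u_0$ is supported in $B(0,R)$ and that $u$ vanishes at a round point. If $\tilde u_0$ is supported in $B(0,R)$ and $\|\tilde u_0-u_0\|_\infty$ is small enough, then the corresponding solution $\tilde u$ vanishes at a round point $\tilde x_0$, at some time $\tilde T$. Moreover, for some $C>0$ and all small $\tau>0$,
\begin{equation}\label{trap}
U(x,-\tau+C\tau^{1+\mu})\leq\tilde u(\tilde x_0+x,\tilde T-\tau)\leq U(x,-\tau-C\tau^{1+\mu}), \quad x\in\real^N.
\end{equation}
\end{theorem}

\noindent\textbf{Remark.} Not every compactly supported solution satisfies \eqref{round}: the sum of two distant translates of $U$ does not. We do not prove the lower bound $\|u(t)\|_\infty\geq c(T-t)^{\alpha}$ for arbitrary compactly supported data.

\medskip

Our approach comes from the work of Iagar and Munteanu \cite{IM26} on forward self-similar solutions to a porous medium equation with weighted absorption. We take two ideas from it. The first is to transform the profile equation into a three-dimensional autonomous system, and to shoot between a positively invariant region and the profiles which change sign. The second is to turn a self-similar solution into a sub- or supersolution by a rescaling which is not a symmetry, and to move its interface by a shift in time; \cite{IM26} builds here on \cite{CV96, YY15}. We use this device to control the free boundary in Theorem \ref{th.stab}.

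It cannot give the uniqueness of $f_*$, as it does in \cite{IM26}, because shifts in time are amplified as $t\to T$. Instead, we choose the variables so that the autonomous system preserves an order. The same variables provide the inequalities needed for the linear stability of $U$. Other techniques are credited where they are used.

\section{An alternative formulation. Local analysis}

On an interval where a solution to \eqref{ODE} satisfies $f>0>f'$, we set
\begin{equation}\label{aux}
g=-f', \quad \psi=\alpha f+\frac{\xi}{2}g, \quad h=\frac{g}{\psi}, \quad \theta=\frac{\xi h}{2}=1-\frac{\alpha f}{\psi}, \quad Q=\frac{g^q}{\psi}, \quad P=\frac{\xi g'}{g}.
\end{equation}
Then \eqref{ODE} and the definition of $\psi$ give
\begin{equation}\label{eqg}
g'=\psi-g^q-\frac{N-1}{\xi}g, \qquad \frac{\xi\psi'}{\psi}=\theta(P-k).
\end{equation}
We also record that $\chi=g/f$ satisfies
\begin{equation}\label{ricc}
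\chi'\leq\alpha+\frac{\xi}{2}\chi+\chi^2-f^{q-1}\chi^q.
\end{equation}
Our new unknowns are
\begin{equation}\label{change}
X=\frac{\xi^2}{2}, \quad Y=\frac{\xi h'}{h}, \quad Z=\frac{\xi g}{f}, \qquad \eta=\ln\xi.
\end{equation}
By \eqref{eqg}, they are related to the previous quantities by
\begin{equation}\label{rel}
\theta=\frac{Z}{\omega+Z}, \quad k-Y=(1-\theta)(k-P), \quad P=\frac{X}{\theta}(1-Q)-(N-1).
\end{equation}

\subsection{The origin and the autonomous system}

\begin{lemma}\label{lem.origin}
For $a>0$, the solution $f(\cdot;a)$ exists and is unique up to its first zero $\xi_0(a)\in(0,\infty]$, and $g>0$ on $(0,\xi_0(a))$. It depends continuously on $a$ in $C^1([0,\xi_1])$ whenever $g>0$ on $(0,\xi_1]$. As $\xi\to0$,
\begin{equation}\label{exp0}
g\sim\frac{\alpha a}{N}\xi, \quad Y=1-qb\xi^q+o(\xi^q), \quad Z=\frac{\omega}{N}X\left(1-b\xi^q+o(\xi^q)\right),
\end{equation}
where $b=(\alpha a/N)^{q-1}/(N+q)$ is a decreasing function of $a$.
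\end{lemma}
\begin{proof}
With $E(\xi)=\xi^{N-1}e^{-\xi^2/4}$, the problem is equivalent to
\begin{equation}\label{integral}
f(\xi)=a-\int_0^\xi g, \qquad E(\xi)g(\xi)=\int_0^\xi E\,(\alpha f-|g|^q).
\end{equation}
Schauder's theorem gives a local solution. It can be continued to $[0,\infty)$, since the nonlinearity is sublinear. Every solution has $g\sim\alpha a\xi/N$ near the origin. At a zero of $g$ we have $g'=\alpha f$, so $g$ stays positive as long as $f$ does.

For two solutions with $g_1,g_2\geq0$, the monotonicity of $g\mapsto g^q$ yields
$$
E(\xi)|g_1-g_2|(\xi)\leq\alpha\int_0^\xi E\,|f_1-f_2|.
$$
Gronwall's lemma gives uniqueness and continuous dependence near the origin. Away from it, the equation is smooth while $g>0$.

Inserting the first approximation of $g$ in \eqref{integral}, we find $g=(\alpha a\xi/N)(1-b\xi^q+o(\xi^q))$. Then \eqref{eqg} gives $P=1-qb\xi^q+o(\xi^q)$. Since $f=a+O(\xi^2)$ and $\theta=O(\xi^2)$, we obtain \eqref{exp0}.
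\end{proof}

Let $f=f(\cdot;a)$. We regard functions of $\xi$ as radial functions of $y\in\real^N$, $\xi=|y|$, and introduce the linearized operator
$$
L\varphi=\Delta\varphi+\left(qg^{q-1}-\frac{\xi}{2}\right)\partial_\xi\varphi+\alpha\varphi.
$$
From \eqref{ODE} and its derivative we get
$$
Lf=(1-q)g^q, \quad Lg=\left(\frac12+\frac{N-1}{\xi^2}\right)g, \quad L(\xi g)=2\psi-(2-q)g^q,
$$
and thus $L\psi=\psi$. Consequently $(L-1)(\psi\varphi)=\psi\,\mathcal{D}\varphi$, where
\begin{equation}\label{defD}
\mathcal{D}\varphi=\frac{1}{\varrho}\,{\rm div}(\varrho\nabla\varphi), \qquad \varrho(\xi)=\psi^2(\xi)\exp\left(-\frac{\xi^2}{4}+q\int_0^\xi g^{q-1}\right).
\end{equation}
The identities for $g$ and $f$ become
\begin{equation}\label{ident}
\mathcal{D}h=\left(\frac{N-1}{\xi^2}-\frac12\right)h, \qquad \mathcal{D}\theta+\theta=1-\frac{2-q}{2}Q.
\end{equation}
Dots will denote derivatives with respect to $\eta$. The first identity in \eqref{ident} reads
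$$
\dot Y=Y-Y^2+N-1-X-Y\left[N-1-X+q\xi g^{q-1}+2(P-Y)\right].
$$
By \eqref{rel}, we have $\xi g^{q-1}=X(\omega+Z)/Z-P-N+1$ and $P=Y-(k-Y)Z/\omega$. Moreover, $\dot\theta=\theta(1+Y)$. We arrive at the system
\begin{equation}\label{syst}
\left\{\begin{array}{l}
\dot X=2X,\\[1mm]
\dot Y=\left(1-\dfrac{Y}{k}\right)(N-1-X+Y+YZ)-q\omega\dfrac{XY}{Z},\\[3mm]
\dot Z=Z\left(1+\dfrac{Z}{\omega}\right)(1+Y).
\end{array}\right.
\end{equation}

\subsection{Interfaces}

\begin{lemma}\label{lem.interf}
Let $f$ solve \eqref{ODE} with $f>0>f'$ in a left neighborhood of $\xi_0\in(0,\infty)$, and let $f(\xi_0)=f'(\xi_0)=0$. Then, as $d=\xi_0-\xi\searrow0$,
\begin{equation}\label{expd}
g^{1-q}=\frac{d}{k}+O(d^2), \quad f\sim c_0d^{\omega}, \quad \psi\sim\frac{\xi_0}{2}g.
\end{equation}
For a given $\xi_0$ there is at most one such solution.
\end{lemma}
\begin{proof}
By \eqref{ricc}, close to $\xi_0$ we have $\chi'<0$ whenever $\chi=1$. If $\chi\leq1$ at some point there, then $\chi\leq1$ up to $\xi_0$, which contradicts $\ln f\to-\infty$. Hence $f<g$ near $\xi_0$, and \eqref{eqg} gives $(g^{1-q})'=-1/k+O(g^{1-q})$. This proves \eqref{expd}.

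The function $G=g^{1-q}$ solves
$$
kG'=\alpha fG^{-\gamma}+\left(\frac{\xi}{2}-\frac{N-1}{\xi}\right)G-1, \qquad f(\xi)=\int_\xi^{\xi_0}G^k.
$$
Given two solutions, let $m(d)$ be the maximum of $|G_1-G_2|$ on $[\xi_0-d,\xi_0]$. By \eqref{expd}, $|f_1G_1^{-\gamma}-f_2G_2^{-\gamma}|\leq Cd\,m(d)$ on this interval. Integrating the equation, we get $m(d)\leq Cd\,m(d)$, so $m(d)=0$ for small $d$.
\end{proof}

\section{Preparatory results of global analysis: invariant region and monotone quantities}

In this section $f=f(\cdot;a)$, and its trajectory is considered for $0<\xi<\xi_0=\xi_0(a)$. It starts with $Y$ close to $1<k$, and $\dot Y<0$ on the plane $Y=k$. Therefore $Y<k$ along it, and $\psi$ is decreasing by \eqref{eqg} and \eqref{rel}.

\begin{proposition}\label{prop.inv}
The region $\mathcal{R}=\{X>N-1,\ Y<0,\ Z>0\}$ is positively invariant for \eqref{syst}. The trajectory of $f$ enters $\mathcal{R}$ if and only if $\xi_0=\infty$. If $\xi_0<\infty$, then $Y>0$ on $(0,\xi_0)$; if in addition $g(\xi_0)=0$, then $Y\to0$ as $\xi\to\xi_0$.
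\end{proposition}
\begin{proof}
On the plane $Y=0$ we have $\dot Y=N-1-X$, which gives the invariance. The function $I=\xi^{N-1}\varrho h'$ has the sign of $Y$, so it is positive near the origin. By \eqref{ident},
\begin{equation}\label{wron}
I'=\xi^{N-3}\varrho h\,(N-1-X).
\end{equation}
Thus either $Y>0$ on $(0,\xi_0)$, or the trajectory enters $\mathcal{R}$ and $I$ is negative and decreasing from then on. In the first case $\dot Z\geq Z^2/\omega$, which forces $\xi_0<\infty$.

Conversely, let $\xi_0<\infty$. If $g(\xi_0)>0$, then $\theta\to1$ and $P$ stays bounded, so $Y\to k$ and we are in the first case. If $g(\xi_0)=0$, then $qg^{q-1}=\gamma/d+O(1)$ by \eqref{expd}. Writing $\asymp$ for two-sided bounds up to positive constants, we get near $\xi_0$
\begin{equation}\label{weight}
\varrho\psi^{-2}\asymp d^{-\gamma}, \qquad \varrho\asymp d^{\omega}.
\end{equation}
Since $\psi g'-g\psi'=O(d^{2k-1})$, it follows that $I\to0$, and we are again in the first case. Integrating \eqref{wron} from $\xi_0$ gives $I=O(d^{\omega+1})$. As $h\to2/\xi_0$, this means that $Y=O(d)$.
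\end{proof}

The following inequalities will be needed for the stability of $U$.

\begin{proposition}\label{prop.mon}
Let $\xi_0<\infty$ and $g(\xi_0)=0$. Then $0<Y\leq1$. The functions $h$, $\theta$ and $Q$ are strictly increasing, $h$ and $h'$ are bounded, and $Q\asymp1/d$ near $\xi_0$.
\end{proposition}
\begin{proof}
Since $Y>0$ and $\psi$ decreases, the functions $h$, $\theta=\xi h/2$ and $Q=h^q\psi^{q-1}$ are strictly increasing. The bounds follow from \eqref{exp0}, \eqref{expd} and $Y<k$.

We know that $Y<1$ near both ends of $(0,\xi_0)$. Assume that $Y>1$ on an interval $(\xi_1,\xi_2)$, with $Y=1$ at its endpoints. On the plane $Y=1$,
$$
\dot Y=q\left(N+Z-\frac{\xi}{h}\right).
$$
The right-hand side is strictly increasing on $(\xi_1,\xi_2)$, because $Z$ increases and $\xi/h$ decreases there. But it has to be non-negative at $\xi_1$ and non-positive at $\xi_2$, a contradiction.
\end{proof}

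We close this section with the trajectories inside the invariant region.

\begin{proposition}\label{prop.tail}
If $\xi_0=\infty$, then \eqref{tail} holds.
\end{proposition}
\begin{proof}
For large $\eta$ we have $Y<0$. Fix $Z_1>\gamma$. Since $q\omega/\gamma-1/k=1$, there are $\e\in(0,1)$ and $c>0$ such that
$$
1-\frac{Y}{k}+\frac{q\omega Y}{Z}\geq c \quad {\rm for} \ Z\geq Z_1, \ -1-\e\leq Y\leq0.
$$
In this set $\dot Y\leq3N-cX$. Hence, during a late stay in $\{Z\geq Z_1\}$, the inequality $Y\leq-1-\e$ is reached within an $\eta$-time $O(1/X)$ and then persists. As $\dot\theta=\theta(1+Y)$, the function $\ln\theta$ first grows by at most $O(1/X)$ and then decreases at a rate at least $\e$. Letting $Z_1\to\gamma$, we get $\limsup Z\leq\gamma$, that is, $\limsup\theta\leq q/2$.

By \eqref{eqg} and \eqref{rel},
$$
\frac{\dot Q}{Q}=(q-\theta)P+k\theta=\frac{q-\theta}{\theta}X(1-Q)+O(1),
$$
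and therefore $Q\to1$. Finally, $F=\xi^{\gamma}f$ satisfies
$$
QF^{1-q}=\frac{2Z^q}{\omega+Z}, \qquad \dot F=(\gamma-Z)F.
$$
The function $2Z^q/(\omega+Z)$ is increasing on $(0,\gamma\omega)$ and equals $c_*^{1-q}$ at $Z=\gamma$. This gives $\limsup F\leq c_*$. It also shows that, for each $c<c_*$ and large $\eta$, $\gamma-Z$ has a positive lower bound wherever $F\leq c$. Hence $F\to c_*$.
\end{proof}

\section{Proof of Theorem \ref{th.SSS}: existence}

\begin{proof}[Proof of Theorem \ref{th.SSS}: existence]
Following the scheme of \cite{IM26}, we split $(0,\infty)$ into
\begin{equation*}
\begin{split}
&\mathcal{A}=\{a: \xi_0(a)<\infty, \ f'(\xi_0(a);a)<0\},\\
&\mathcal{C}=\{a: \text{the trajectory of } f(\cdot;a) \text{ enters } \mathcal{R}\},\\
&\mathcal{B}=(0,\infty)\setminus(\mathcal{A}\cup\mathcal{C}).
\end{split}
\end{equation*}
The sets $\mathcal{A}$ and $\mathcal{C}$ are open by Lemma \ref{lem.origin}. By Proposition \ref{prop.inv} they are disjoint, and $a\in\mathcal{B}$ if and only if $f$ and $f'$ vanish together at $\xi_0(a)<\infty$.

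\step{Step 1. Large values of $a$ belong to $\mathcal{A}$.} Divide \eqref{integral} by $a$; the nonlinear term acquires the factor $a^{q-1}$. By Gronwall's lemma, as $a\to\infty$, any continuation of $f/a$ converges in $C^1([0,\sqrt{2N}])$ to the solution of
$$
F''+\left(\frac{N-1}{\xi}-\frac{\xi}{2}\right)F'+\alpha F=0, \quad F(0)=1, \quad F'(0)=0.
$$
The function $2N-\xi^2$ solves this equation with $1$ in place of $\alpha>1$. By Sturm's theorem, $F$ has a first zero in $(0,\sqrt{2N})$, which is simple. The claim follows.

\step{Step 2. Small values of $a$ belong to $\mathcal{C}$.} Let $X_1=N+2k+1/q$ and $\xi_1=e^k\sqrt{2X_1}$. For $a$ small, \eqref{ricc} and $f\leq a$ show that $\chi$ cannot reach the value $1/\xi_1$ on $[0,\xi_1]$. Thus $\xi_0(a)>\xi_1$ and $Z\leq1$ on $(0,\xi_1]$. If $X\geq X_1$, $Z\leq1$ and $0\leq Y\leq k$, then \eqref{syst} gives
$$
\dot Y\leq-\left(1-\frac{Y}{k}\right)-\frac{Y}{k}=-1.
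$$
Since $Y<k$, it becomes negative before $\xi_1$, and so $a\in\mathcal{C}$.

\medskip

As $(0,\infty)$ is connected, $\mathcal{B}$ is not empty. By Lemma \ref{lem.interf}, its profiles satisfy \eqref{interf}, and their extensions by zero are $C^2$ solutions to \eqref{ODE}.
\end{proof}

\section{Proof of Theorem \ref{th.SSS}: uniqueness}

We compare two profiles at the points where $Z$ takes the same value.

\begin{proof}[Proof of Theorem \ref{th.SSS}: uniqueness]
Suppose that $a_1<a_2$ both belong to $\mathcal{B}$. Along each trajectory $0<Y<k$, and $Z$ increases from $0$ to $\infty$. We can thus write them as $(X_i(Z),Y_i(Z))$, $i=1,2$, with
\begin{equation}\label{planar}
Z\left(1+\frac{Z}{\omega}\right)\frac{d\ln X}{dZ}=\frac{2}{1+Y}, \qquad Z\left(1+\frac{Z}{\omega}\right)\frac{dY}{dZ}=\Phi(X,Y,Z).
\end{equation}
Here $(1+Y)\Phi$ is the right-hand side of the second equation in \eqref{syst}. Observe that $\partial_X\Phi<0$ for $0\leq Y\leq k$.

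\step{Step 1. The trajectories are ordered.} By \eqref{exp0}, with $\zeta=(NZ/\alpha)^{q/2}$,
$$
X_i=\frac{NZ}{\omega}\left(1+b_i\zeta+o(\zeta)\right), \quad Y_i=1-qb_i\zeta+o(\zeta) \quad {\rm as} \ Z\to0,
$$
where $b_1>b_2$. Hence, for small $Z$,
\begin{equation}\label{order}
X_1>X_2, \qquad Y_1<Y_2.
\end{equation}
As long as $Y_1<Y_2$, the quotient $X_1/X_2$ increases by \eqref{planar}. At a first point where $Y_1=Y_2$ we would then have $X_1>X_2$, and thus $d(Y_2-Y_1)/dZ>0$, which is impossible. So \eqref{order} holds for all $Z>0$.

\step{Step 2. Contradiction at the interface.} As $Z\to\infty$, both $X_i$ stay bounded, and both $Y_i$ tend to zero by Proposition \ref{prop.inv}. For bounded $X$, small $Y$ and large $Z$,
$$
\partial_Y\Phi=Z(1+O(Y))+O(1)>0.
$$
Together with \eqref{order}, this gives $\Phi(X_2,Y_2,Z)>\Phi(X_1,Y_2,Z)>\Phi(X_1,Y_1,Z)$ for large $Z$. The positive function $Y_2-Y_1$ is then eventually increasing, although it tends to zero.

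\medskip

Therefore $\mathcal{B}=\{a_*\}$. By connectedness and the previous section, $\mathcal{C}=(0,a_*)$ and $\mathcal{A}=(a_*,\infty)$. Propositions \ref{prop.inv} and \ref{prop.tail} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{th.rate}. Some barriers}

We first recall some facts about Eq. \eqref{eq1}. For every $u_0$ as in the Introduction there is a unique bounded classical solution. It is non-negative and its gradient is bounded, see \cite{GGK03} and \cite[Proposition 2.1]{ILS17}. If $u_0$ is radially non-increasing, so is $u(t)$, see \cite[Lemma 2.2]{ILS17}.

The comparison principle holds for bounded classical sub- and supersolutions, also in subdomains. Indeed, adding $\e\sqrt{1+|x|^2}+(N\e+2\e^q)t$ to a supersolution makes it strict and coercive, and the gradient terms agree at a contact point. Since constants can be added to solutions, both $\|u(t)\|_\infty$ and the uniform distance between two solutions are non-increasing in time.

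Finally, $|\nabla u|^q\leq1+|\nabla u|$. Hence the interior $L^p$ and Schauder estimates \cite{LSU} show that locally bounded families of solutions are relatively compact in $C^{2,1}_{\rm loc}$. This remains true with a coefficient in $[0,1]$ in front of the absorption. Solutions are smooth where $\nabla u\neq0$.

\begin{proof}[Proof of Theorem \ref{th.rate}]
We use a rescaling argument of the type introduced in \cite{GS81}. Assume that $M(t)=(T-t)^{-\alpha}\|u(t)\|_\infty$ is unbounded. Choose $t_j\to T$ such that $M(t_j)\to\infty$ and $M\leq2M(t_j)$ on $[0,t_j]$. Choose also $x_j$ with $2u(x_j,t_j)\geq\|u(t_j)\|_\infty$. The functions
$$
v_j(y,s)=\frac{u\left(x_j+\sqrt{T-t_j}\,y,\,T+(T-t_j)s\right)}{\|u(t_j)\|_\infty}, \quad -2<s<1,
$$
satisfy $0\leq v_j\leq2^{\alpha+1}$ and $\partial_sv_j=\Delta v_j-M(t_j)^{q-1}|\nabla v_j|^q$. A subsequence converges to a non-negative solution $v$ of the heat equation with $v(0,-1)\geq1/2$ and $v(0,0)=0$. This contradicts the strong maximum principle.
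\end{proof}

The next lemma will be used in both remaining sections. Estimates like (a) and (b) are known, see \cite{ILS17}.

\begin{lemma}\label{lem.bar}
(a) If $u_0=0$ for $|x|\geq R$, then $u(x,t)=0$ for $|x|\geq R':=R+(\|u_0\|_\infty/c_0)^{1/\omega}$ and $t\geq0$.

(b) If $u(x,t)=0$ for $|x|\geq R$ and $t\geq t_0$, then $T-t_0\leq3kR^q\|u(t_0)\|_\infty^{1-q}$.

(c) Given $R,\tau,\sigma>0$, there is $\e>0$ with the following property. If $u\leq\e$ in $\{x_1\geq0\}\times[0,\tau]$ and $u(x,0)=0$ for $x_1\geq R$, then $u(x,\tau)=0$ for $x_1\geq\sigma$.
\end{lemma}
\begin{proof}
(a) For each unit vector $e$, compare $u$ in $\{x\cdot e>R\}$ with the stationary solution $c_0(R'-x\cdot e)_+^{\omega}$.

(b) Compare $u$ in $B(0,R)$ with the supersolution $m(t)(2R-x_1)$, where $m'=-m^q/(3R)$ and $m(t_0)=\|u(t_0)\|_\infty/R$.

(c) The function $m(R+\sigma-Rt/\tau-x_1)_+^{\omega}$ is a supersolution in $\{x_1>0\}\times(0,\tau]$ if the constant $m>0$ satisfies $(m\omega)^{q-1}\geq k+R(R+\sigma)/\tau$. Take $\e=m\sigma^{\omega}$.
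\end{proof}

\section{Proof of Theorem \ref{th.conv}}

The main difficulty is to exclude, as possible limits, the zero profile and the continuum of positive profiles in Theorem \ref{th.SSS}(a). This is achieved by a lower bound for the gradient. The method of an auxiliary function is due to Friedman and McLeod \cite{FM85}, and was applied to Eq. \eqref{eq1} in \cite{ILS17}. The function used below is scale invariant and needs no condition on the slope of $u_0$.

\begin{lemma}\label{lem.grad}
Let $u_0$ be radially non-increasing and compactly supported. Set $r=|x|$ and $W=u^{1/\omega}$. There is $c>0$ such that
\begin{equation}\label{grad}
-\partial_rW\geq\frac{c\,r}{r+W} \quad {\rm in} \ \{u>0\}\cap\{T/2\leq t<T\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $w=-\partial_ru\geq0$ and $t_0=T/4$. For a small constant $\e_1>0$ define
$$
J=w-\Gamma(r,u,t), \quad \Gamma=\e(t)W^k\sigma, \quad \sigma=\frac{r}{r+W}, \quad \e(t)=(\e_1(t-t_0))^k,
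$$
with $\Gamma=0$ where $u=0$. The function $J$ is continuous, and its support is bounded by Lemma \ref{lem.bar}(a). Assume that it has a negative minimum over $t_0\leq t\leq t_1$, for some $t_1<T$. At the minimum point $t>t_0$, $r>0$, $u>0$ and $w<\Gamma$.

If $w=0$ there, then $\partial_rw=0$ as well, and $\partial_rJ=-\Gamma_r<0$, which is impossible. Hence $w>0$, the solution is smooth near this point, and $\mathcal{L}J\leq0$ at it, where
$$
\mathcal{L}=\partial_t-\partial_r^2-\left(\frac{N-1}{r}+qw^{q-1}\right)\partial_r.
$$
From $\mathcal{L}w=-(N-1)w/r^2$ and $\mathcal{L}u=-(1-q)w^q$ we obtain
\begin{equation*}
\begin{split}
\mathcal{L}J=-\Gamma_t&+\left[\Gamma_{rr}+\frac{N-1}{r}\Gamma_r-\frac{N-1}{r^2}w\right]-2w\Gamma_{ru}+qw^{q-1}\Gamma_r\\
&+\left[(1-q)w^q\Gamma_u+w^2\Gamma_{uu}\right].
\end{split}
\end{equation*}
The partial derivatives of $\Gamma$ satisfy
\begin{gather*}
r\Gamma_r=(1-\sigma)\Gamma, \quad r^2\Gamma_{rr}=-2\sigma(1-\sigma)\Gamma, \quad \omega u\Gamma_u=(\gamma+\sigma)\Gamma,\\
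ru\Gamma_{ru}\leq(1-\sigma)\Gamma, \quad u^2\Gamma_{uu}\geq-\Gamma.
\end{gather*}
We now use $w<\Gamma$ and $(1-\sigma)/r=W\sigma/r^2$. The first bracket is at least $-(N+1)\sigma\Gamma/r^2$. The second one is at least $(q/\omega-\e^{2-q})w^q\Gamma/u$, which is non-negative if $\e_1$ is small. Furthermore,
$$
2w\Gamma_{ru}\leq\frac{2\e\sigma^2}{r^2}\Gamma, \qquad qw^{q-1}\Gamma_r\geq\frac{q\e^{q-1}\sigma^q}{r^2}\Gamma.
$$
Since $\sigma<1$ and $\e\leq1$, it follows that
$$
\frac{\mathcal{L}J}{\Gamma}\geq-\frac{k}{t-t_0}+\left(\frac{q}{\e_1(t-t_0)}-N-3\right)\frac{1}{r(r+W)}.
$$
The quantity $r(r+W)$ is bounded on $\{u>0\}$. So the right-hand side is positive if $\e_1$ is small, independently of $t_1$. This contradiction shows that $J\geq0$, which gives \eqref{grad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.conv}]
By \cite[Theorem 1.1]{ILS17}, under our decay assumption $T$ is finite and $u(t)$ has bounded support for every $t>0$. We may thus assume that $u_0$ is compactly supported.

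\step{Step 1. Two-sided bounds.} Let $t\in[T/2,T)$ and $W_0(t)=\|u(t)\|_\infty^{1/\omega}$. By \eqref{grad}, $-\partial_rW\geq c/2$ where $r\geq W_0(t)$ and $u>0$. Hence $u(t)=0$ for $r\geq(1+2/c)W_0(t)$. As $W_0$ is non-increasing, Lemma \ref{lem.bar}(b) gives $T-t\leq CW_0(t)^2$. The opposite inequality is Theorem \ref{th.rate}.

Set $v(\xi,s)=(T-t)^{-\alpha}u(x,t)$, with $\xi$ as in \eqref{SSS} and $s=-\ln(T-t)$. Then
\begin{equation}\label{resc}
v_s=v_{\xi\xi}+\left(\frac{N-1}{\xi}-\frac{\xi}{2}\right)v_\xi+\alpha v-|v_\xi|^q.
\end{equation}
We have shown that there is $K$ such that, for $s\geq s_0=-\ln(T/2)$,
\begin{equation}\label{bounds}
0\leq v<K, \qquad v(0,s)\geq1/K, \qquad v(\xi,s)=0 \ {\rm for} \ \xi\geq K.
\end{equation}
Any sequence $s_j\to\infty$ has a subsequence along which $v(\cdot,s_j+\cdot)$ converges in $C^{2,1}_{\rm loc}$ to a solution $\bar v$ of \eqref{resc}, defined for all $s\in\real$. Inequality \eqref{grad} is scale invariant, so it holds for $v$ and $\bar v$. In particular, both have negative $\xi$-derivative wherever they are positive and $\xi>0$.

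We will prove that $\bar v_s\equiv0$ by counting intersections with stationary solutions, in the spirit of \cite{Ze68, Ma82}. The count is done by hand, since the nonlinearity is not Lipschitz continuous.

\step{Step 2. Intersections with a stationary solution.} Let $\xi_1\in(0,K)$, and let $\phi$ solve \eqref{ODE} near $\xi_1$, with $0<\phi(\xi_1)<K$ and $\phi'(\xi_1)<0$. We set $z=v-\phi$ and choose an interval $[\xi_-,\xi_+]$ as follows.

To the right of $\xi_1$, we have $\phi'<0$ as long as $\phi>0$. If $\phi$ reaches zero before $K$ with negative slope, we take $\xi_+$ slightly beyond that zero. Otherwise we take $\xi_+=K$, extending $\phi$ by zero if it has an interface. In all cases, $z(\xi_+,s)$ is positive for all $s$, negative for all $s$, or zero for all $s$.

To the left, we continue $\phi$ as long as $\xi>0$, $\phi<K$ and $\phi'<0$, and call $\xi_-$ the endpoint. Suppose that $\xi_-=0$ and $N\geq2$. Then $\phi'$ is integrable, so by \eqref{ODE} the function $E\phi'$ has a limit at the origin, and this limit must be zero. Thus \eqref{integral} holds and $\phi=f(\cdot;\phi(0))$. Consequently $\phi\in C^2([\xi_-,\xi_+])$ in all cases, and at least one of the following holds:
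$$
\phi'(\xi_-)=0; \qquad \phi(\xi_-)=K; \qquad N=1, \ \xi_-=0, \ \phi'(0)<0.
$$
Put $\iota=-1$ in the first case and $\iota=1$ otherwise. Then, for every $s$,
\begin{equation}\label{left}
\iota z(\xi_-,s)<0 \quad {\rm or} \quad \iota z_\xi(\xi_-,s)\geq0.
\end{equation}
Let $\mathcal{Z}(s)$ be the supremum of the integers $n\geq0$ for which there are $\zeta_1<\dots<\zeta_n$ in $[\xi_-,\xi_+]$ with $(-1)^{i-1}\iota z(\zeta_i,s)>0$. We claim that $\mathcal{Z}$ is non-increasing.

Let $s'<s''$, and consider a connected component of $\{z\neq0\}$ in the rectangle $[\xi_-,\xi_+]\times[s',s'']$. The function $e^{-(\alpha+1)s}|z|$ attains its maximum over this component. This cannot happen at a point with $s>s'$ and $z_\xi=0$, because there the gradient terms cancel and \eqref{resc} gives $|z|_s\leq\alpha|z|$. So the maximum lies on the bottom or on a lateral side. A component meeting the right side contains it, and hence meets the bottom.

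By \eqref{left}, every component of $\{\iota z>0\}$ therefore meets the bottom. A component of $\{\iota z<0\}$ meets the bottom or the left side. Take now points $\zeta_i$ as above at time $s''$. Those with odd index are joined to the bottom by paths in $\{\iota z>0\}$. The first path separates the other points from the left side, so those with even index are joined to the bottom by paths in $\{\iota z<0\}$. Consecutive paths are disjoint, and so their endpoints keep their order. This proves that $\mathcal{Z}(s')\geq\mathcal{Z}(s'')$.

\step{Step 3. $\mathcal{Z}(s_0)$ is finite for almost every pair $(\phi(\xi_1),\phi'(\xi_1))$.} If $\mathcal{Z}(s_0)=\infty$, then the sign changes of $z(\cdot,s_0)$ accumulate at a point $\bar\xi$, where $z=z_\xi=0$. There are three possibilities.

$\bullet$ If $\bar\xi=0$, then $\phi=f(\cdot;v(0,s_0))$. This gives at most one pair.

$\bullet$ If $v(\bar\xi,s_0)=0$, then $\bar\xi$ is the edge of the support of both $v(\cdot,s_0)$ and $\phi$. By Lemma \ref{lem.interf}, this gives at most one pair.

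$\bullet$ Otherwise, the pair is obtained from $(v,v_\xi)(\bar\xi,s_0)$ by solving \eqref{ODE} from $\bar\xi$ to $\xi_1$ inside the region $\{\xi>0,\ \phi'<0\}$, where the equation is smooth. Such pairs lie in the image of an open subset of $\real$ under a $C^1$ map. This is a null set of the plane.

\step{Step 4. The limit is stationary.} Assume that $\bar v_s\not\equiv0$. After a shift in $s$, we have $\bar v_s(\xi_1,0)\neq0$ for some $\xi_1>0$. At this point $\bar v>0$, since $\bar v$ is non-negative, and thus $\bar v_\xi<0$. Let $\phi_0$ be the solution to \eqref{ODE} tangent to $\bar v(\cdot,0)$ at $\xi_1$. By \eqref{resc}, $\bar v_{\xi\xi}-\phi_0''=\bar v_s$ at $(\xi_1,0)$. Hence the map
$$
(\xi,s)\mapsto(\bar v-\phi_0,\ \bar v_\xi-\phi_0')
$$
has a zero at $(\xi_1,0)$ with Jacobian $-\bar v_s^2\neq0$. By degree theory, this zero persists under uniformly small perturbations.

Using Step 3, we choose $\phi$ close to $\phi_0$ with $\mathcal{Z}(s_0)<\infty$. For every large $j$ there is then a point $(\bar\xi_j,\bar s_j)$ close to $(\xi_1,s_j)$ at which
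$$
z=z_\xi=0, \qquad z_{\xi\xi}=z_s=v_s\neq0.
$$
At time $\bar s_j$, the function $z$ has the sign of $z_s$ on both sides of $\bar\xi_j$. At slightly earlier times it has the opposite sign at $\bar\xi_j$, while the signs at any fixed finite set of points where $z(\cdot,\bar s_j)\neq0$ are unchanged. Thus $\mathcal{Z}(s)\geq\mathcal{Z}(\bar s_j)+2$ for $s<\bar s_j$. Since $\bar s_j\to\infty$, this contradicts $\mathcal{Z}(s_0)<\infty$.

\step{Step 5. End of the proof.} By Step 4 and \eqref{bounds}, $\bar v$ is a nontrivial, non-increasing, compactly supported profile. Theorem \ref{th.SSS} gives $\bar v=f_*$, so $v(\cdot,s)\to f_*$ uniformly. In particular, the radius of the support of $v(\cdot,s)$ is at least $\xi_*-o(1)$. By \eqref{grad} it is at most $\xi_*+(2/c)v(\xi_*,s)^{1/\omega}=\xi_*+o(1)$. This proves \eqref{round}.
\end{proof}

\section{Proof of Theorem \ref{th.stab}}

From now on, the functions in \eqref{aux} and \eqref{defD} are those associated with $f_*$. We write $B=B(0,\xi_*)$ and $d=\xi_*-|y|$. We first show that the only slow modes of the linearized equation come from translations in time and space.

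\begin{lemma}\label{lem.lin}
There are $\nu,C_1>0$, depending only on $N$ and $q$, with the following property. Let $\vartheta$ be a continuous weak solution to $\partial_s\vartheta=\mathcal{D}\vartheta$ in $B\times(0,\infty)$, with $|\vartheta|\leq1$ and locally bounded gradient. Then there are $t_*\in\real$ and $x_*\in\real^N$ such that $|t_*|+|x_*|\leq C_1$ and
$$
\left|\vartheta(y,s)-t_*-e^{-s/2}h(\xi)\frac{x_*\cdot y}{\xi}\right|\leq C_1e^{-(1+\nu)s}, \quad y\in B, \ s\geq2.
$$
\end{lemma}
\begin{proof}
\textbf{Step 1. Functional setting.} Let $H$ be the space of functions $\varphi$ with $\varphi,\nabla\varphi\in L^2(B,\varrho\,dy)$. By \eqref{weight}, $\varrho\asymp d^{\omega}$ in $B$, with $\omega>2$. Hardy's inequality therefore gives
$$
\int_B\varphi^2d^{\omega-2}\,dy\leq C\|\varphi\|_H^2, \quad \varphi\in H.
$$
It follows that $C_c^\infty(B)$ is dense in $H$, and that $H$ is compactly embedded in $L^2(\varrho\,dy)$. Thus $-\mathcal{D}$ is self-adjoint with form domain $H$, and its spectrum is discrete.

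The function $\Psi=\varphi d^{\omega/2}$ satisfies $\|\Psi\|_{H^1(B)}+\|\Psi/d\|_2\leq C\|\varphi\|_H$. For $p>2$ close to $2$ we deduce that
$$
\int_B|\varphi|^p\varrho\,dy\leq C\|\Psi/d\|_2\|\Psi\|_{2p-2}^{p-1}\leq C\|\varphi\|_H^p.
$$
For a symmetric Markov semigroup, such a Sobolev inequality implies that $e^{\mathcal{D}}$ is bounded from $L^2(\varrho\,dy)$ to $L^\infty$, see \cite[Section 2.4]{Da89}.

There are cut-off functions $\zeta\nearrow1$ with $\int\varrho|\nabla\zeta|^2\to0$. Testing the equation with $\vartheta\zeta^2$, we get $\vartheta\in L^2_{\rm loc}(0,\infty;H)$. By the density of $C_c^\infty(B)$, $\vartheta$ is a variational solution, so $\vartheta(s)=e^{(s-1)\mathcal{D}}\vartheta(1)$ for $s\geq1$.

By \eqref{ident}, the functions $1$ and $hy_i/\xi$ are eigenfunctions of $-\mathcal{D}$, with eigenvalues $0$ and $1/2$. It remains to prove that all the other eigenvalues exceed $1$.

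\step{Step 2. The spectral gap.} We separate variables. Let $\Lambda_{n,0}<\Lambda_{n,1}<\dots$ be the eigenvalues corresponding to spherical harmonics of degree $n$; for $N=1$ only $n=0,1$ occur. Since $h>0$, we have $\Lambda_{0,0}=0$ and $\Lambda_{1,0}=1/2$. By the min-max principle, $\Lambda_{1,1}\geq\Lambda_{0,1}$, and $\Lambda_{n,0}\geq\Lambda_{2,0}$ for $n\geq2$. Two eigenvalues are left to estimate. The test functions used below belong to the domain of $\mathcal{D}$, by \eqref{exp0} and Proposition \ref{prop.mon}.

For $\Lambda_{0,1}$ we adapt an argument familiar from the study of ground states \cite{Kw89}. The corresponding radial eigenfunction $\varphi$ satisfies $\int\varphi\varrho=0$ and changes sign exactly once, say from negative to positive. The second identity in \eqref{ident} gives
$$
(\Lambda_{0,1}-1)\int_B\varphi\,\theta\varrho\,dy=\frac{2-q}{2}\int_B\varphi\,Q\varrho\,dy.
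$$
Both integrals are positive, because $\theta$ and $Q$ are strictly increasing. Hence $\Lambda_{0,1}>1$.

Let now $N\geq2$, and let $S$ be a spherical harmonic of degree two. The first identity in \eqref{ident} gives
$$
(\mathcal{D}+1)(h^2S)=2\left(h'^2-\frac{h^2}{\xi^2}\right)S=-\frac{2(1-Y^2)}{\xi^2}h^2S.
$$
We have $0<Y\leq1$ and $Y\not\equiv1$. Testing with the first eigenfunction $\varphi(\xi)S$, where $\varphi>0$, we obtain $\Lambda_{2,0}>1$.
\end{proof}

We pass to the nonlinear equation by an improvement of flatness argument, as in \cite{Sa07, DS11}. Distances to $U$ are measured by shifts in time: we say that $u$ is \emph{$\delta$-close} on a set if
$$
U(x,t+\delta)\leq u(x,t)\leq U(x,t-\delta)
$$
on that set. Where $U>0$, we have $\partial_tU=-(-t)^{\alpha-1}\psi<0$ and
\begin{equation}\label{Urel}
|\partial_tU|\geq\frac{\alpha U}{-t}, \qquad |\nabla U|=\sqrt{-t}\,h\,|\partial_tU|, \qquad |\nabla U|^q=Q\,|\partial_tU|.
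\end{equation}
Since $h$ is bounded, a translate of $U$ by a small vector $x_1$ lies between its shifts in time by $\pm C\sqrt{-t}\,|x_1|$.

\begin{proposition}\label{prop.improve}
There are $\lambda,\delta_0\in(0,1)$, depending only on $N$ and $q$, with the following property. Let $0<\delta\leq\delta_0$, and let $u$ be a solution for $t\geq-1$ which is $\delta$-close at $t=-1$. Then there is $(x_1,t_1)$ with $|x_1|+|t_1|\leq C_1\delta$ such that
$$
\lambda^{-\alpha}u\left(x_1+\sqrt{\lambda}\,x,\,t_1+\lambda t\right)
$$
is $\delta/2$-close at $t=-1$.
\end{proposition}
\begin{proof}
Fix $\lambda$ such that $2\lambda<e^{-2}$ and $C_1(2\lambda)^{1+\nu}<\lambda/4$. Let $u_j$ be $\delta_j$-close at $t=-1$, with $\delta_j\to0$. It suffices to prove the conclusion along a subsequence. By comparison, $u_j$ is $\delta_j$-close for $-1\leq t<-\delta_j$.

\step{Step 1. Linearization.} The functions $z_j=(u_j-U)/\delta_j$ are locally bounded in $\Omega=\{U>0,\ -1<t<0\}$, uniformly in $j$. From the inequality $|c^q-1|\leq|c-1|$, $c\geq0$, and from \eqref{exp0}, we get on compact subsets of $\Omega$
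\begin{equation}\label{drift}
|\partial_tz_j-\Delta z_j|\leq|\nabla U|^{q-1}|\nabla z_j|\leq C|x|^{q-1}|\nabla z_j|.
\end{equation}
Away from $x=0$, interior estimates give local H\"older bounds for $z_j$ and $\nabla z_j$.

To treat $x=0$, fix $p\in(N,kN)$, so that $|x|^{q-1}\in L^p_{\rm loc}$. Take $\zeta\in C_c^\infty(\Omega)$ with $\nabla\zeta=0$ near $x=0$, and set $m_j(t)=\|\nabla(\zeta z_j)(t)\|_\infty$. By \eqref{drift}, $\|(\partial_t-\Delta)(\zeta z_j)(t)\|_p\leq C(1+m_j(t))$. Duhamel's formula yields
$$
m_j(t)\leq C\int_{-1}^t(t-t')^{-\frac12-\frac{N}{2p}}(1+m_j(t'))\,dt'.
$$
The kernel is integrable, so $m_j$ is bounded uniformly in $j$. The same formula then shows that $\zeta z_j$ is equicontinuous.

Along a subsequence, $z_j\to z$ locally uniformly in $\Omega$, and $\nabla z_j\to\nabla z$ for $x\neq0$. By \eqref{drift} and dominated convergence,
$$
\partial_tz=\Delta z-q|\nabla U|^{q-2}\nabla U\cdot\nabla z
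$$
in the sense of distributions in $\Omega$. Moreover, $|z|\leq|\partial_tU|$. In the variables $y=x/\sqrt{-t}$ and $s=-\ln(-t)$, the function $(-t)^{-\alpha}z$ solves $\partial_s\varphi=L\varphi$. Hence $\vartheta=z/|\partial_tU|$ satisfies the hypotheses of Lemma \ref{lem.lin}, which gives
\begin{equation}\label{linest}
|z+t_*\partial_tU+x_*\cdot\nabla U|\leq C_1(2\lambda)^{1+\nu}|\partial_tU| \quad {\rm in} \ \Omega\cap\{t\geq-2\lambda\}.
\end{equation}

\step{Step 2. Improvement in the interior.} Set
$$
\hat u_j(x,t)=u_j(x+\delta_jx_*,t+\delta_jt_*), \quad \e=\lambda\delta_j/4, \quad \Sigma=\real^N\times[-2\lambda,-\lambda].
$$
By \eqref{Urel}, $\hat u_j$ is $A\e$-close on $\Sigma$, with $A$ independent of $j$. Locally uniformly in $\Omega$,
$$
\hat u_j=U+\delta_j(z+t_*\partial_tU+x_*\cdot\nabla U)+o(\delta_j).
$$
By \eqref{linest} and the choice of $\lambda$, the function $\hat u_j$ is $\e$-close on any given compact subset of $\Sigma\cap\Omega$, for $j$ large.

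\step{Step 3. Improvement up to the interface.} Here we combine a rescaling of $U$ with a variable shift in time. Let $\tau$ be the affine function with $\tau(-2\lambda)=A+2$ and $\tau(-\lambda)=2$, and define
$$
u^{\pm}(x,t)=e^{\mp\e}U(x,t\mp\e\tau(t)).
$$
With $U$ evaluated at the shifted time, we have for small $\e$
\begin{equation*}
\begin{split}
\pm e^{\pm\e}\left(\partial_tu^\pm-\Delta u^\pm+|\nabla u^\pm|^q\right)&=\left|e^{\pm(1-q)\e}-1\right||\nabla U|^q-\frac{A\e}{\lambda}|\partial_tU|\\
&\geq\e\left(\frac{1}{2k}|\nabla U|^q-\frac{A}{\lambda}|\partial_tU|\right).
\end{split}
\end{equation*}
Since $Q\to\infty$ at $\xi_*$, there is $\xi_1<\xi_*$ such that $Q\geq2kA/\lambda$ on $[\xi_1,\xi_*)$. Fix $\xi_2\in(\xi_1,\xi_*)$, and let $\Sigma_0=\Sigma\cap\{|x|\leq\xi_2\sqrt{-t}\}$. By \eqref{Urel}, for $j$ large, $u^+$ is a supersolution and $u^-$ is a subsolution in $\Sigma\setminus\Sigma_0$.

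The first inequality in \eqref{Urel} shows that $e^tU$ is non-increasing for $t\in[-1,0)$. Therefore
$$
u^+\geq U(x,t-\e(\tau-1)), \qquad u^-\leq U(x,t+\e(\tau-1)).
$$
By Step 2, we have $u^-\leq\hat u_j\leq u^+$ at $t=-2\lambda$ and on $\Sigma_0$, for $j$ large. By comparison, the same holds on all of $\Sigma$. At $t=-\lambda$ this shows that $\hat u_j$ is $2\e$-close. Since $2\e=\lambda\delta_j/2$, the conclusion follows by rescaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.stab}]
\textbf{Step 1. Perturbed solutions become $\delta_0$-close.} Fix $\sigma,\tau>0$ such that
$$
\xi_*\sqrt{1+\tau}<\xi_*+\sigma, \qquad \xi_*+2\sigma<\xi_*\sqrt{1+\delta_0}.
$$
As $U$ is strictly decreasing in time where it is positive, there is $c>0$ such that
\begin{equation*}
\begin{split}
&U(x,-1-\delta_0)\geq U(x,-1)+2c \quad {\rm for} \ |x|\leq\xi_*+2\sigma,\\
&U(x,-1+\delta_0)\leq U(x,-1)-2c \quad {\rm for} \ |x|\leq\xi_*\sqrt{1-\delta_0}.
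\end{split}
\end{equation*}
Translate the extinction point $(x_0,T)$ of $u$ to the origin. By \eqref{round}, after a suitable fixed rescaling, $\|u(-1)-U(-1)\|_\infty\leq c$ and $u=0$ for $|x|\geq\xi_*+\sigma$, $-1-\tau\leq t\leq-1$.

Apply the same transformation to $\tilde u$. By Lemma \ref{lem.bar}(a) its support stays in a fixed ball, and $\|\tilde u-u\|_\infty$ is as small as we wish. Lemma \ref{lem.bar}(c), applied in every half-space $\{x\cdot e\geq\xi_*+\sigma\}$ with $|e|=1$, gives $\tilde u(x,-1)=0$ for $|x|\geq\xi_*+2\sigma$. Since also $\|\tilde u(-1)-U(-1)\|_\infty\leq2c$, the solution $\tilde u$ is $\delta_0$-close at $t=-1$.

\step{Step 2. Iteration.} Applying Proposition \ref{prop.improve} repeatedly, we obtain points $(x_j,t_j)$ such that
$$
\lambda^{-j\alpha}\tilde u\left(x_j+\lambda^{j/2}x,\,t_j+\lambda^jt\right)
$$
is $2^{-j}\delta_0$-close at $t=-1$, and
$$
|x_{j+1}-x_j|\leq C_12^{-j}\lambda^{j/2}, \qquad |t_{j+1}-t_j|\leq C_12^{-j}\lambda^j.
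$$
Hence $(x_j,t_j)$ converges to some $(\tilde x_0,\tilde T)$, with errors of the same orders. For large $j$, the closeness extends by comparison to $-1\leq t\leq-\lambda/2$. The corresponding intervals $[t_j-\lambda^j,t_j-\lambda^{j+1}/2]$ cover a left neighborhood of $\tilde T$.

On the $j$-th interval $\tilde T-t\asymp\lambda^j$. By \eqref{Urel}, replacing $(x_j,t_j)$ with $(\tilde x_0,\tilde T)$ costs there a shift in time of at most $C2^{-j}\lambda^j$. This proves \eqref{trap}, with $\mu$ defined by $\lambda^{\mu}=1/2$. Finally, \eqref{trap} shows that $\tilde T$ is the extinction time of $\tilde u$ and that \eqref{round} holds.
\end{proof}

\end{document}
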